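\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,upgreek}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{nota}{Notation and terminology}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\OO{\mathcal{O}}
\newcommand\eps{\varepsilon}
\newcommand\upg{\upgamma}
\newcommand\ex{\mathrm{e}}
\newcommand\bi{\bm{i}}
\newcommand\up{{\uparrow}}
\DeclareMathOperator\swt{swt}
\DeclareMathOperator\gen{gen}
\DeclareMathOperator\Ri{Ri}

\title{A Closed Formula for Equalizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Equalizers provide the slopes in the Newton diagram method for differential equations over transseries and related fields. We show that they are given by a single formula, without case distinctions. Its complexity is singly exponential in the weight, and polynomial in the weight for fixed order. This gives a nearly optimal bound on the number of differential rational functions needed to list all equalizers. We also show that a threshold for eventual equalizers can be defined without quantifiers, and that the least threshold needs exactly one quantifier.
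\end{abstract}
\maketitle

\section*{Introduction}
\noindent
\'Ecalle's transseries \cite{Ec} are formal series built from a variable $x$ and real constants by exponentiation, logarithm and infinite summation, such as $\ex^{\ex^x}-x\log x+\sum_n n!\,x^{-n}$. They form an ordered differential field $\T$, with a valuation $v$ that measures growth as $x\to+\infty$. The elimination theory for $\T$ in \cite{ADH} depends on a Newton diagram method, whose slopes are called equalizers. Ziegler Hunts \cite{ZH} showed that equalizers, and their eventual versions, can be extracted uniformly from the coefficients of an equation. We sharpen both main theorems of that paper.

\begin{nota}
The monomial $Y^{\bi}=Y^{i_0}(Y')^{i_1}(Y'')^{i_2}\cdots$ has degree $\sum i_k$, weight $\sum ki_k$, and \emph{super-weight} $\|\bi\|'=\sum(k+1)i_k$. The valuation of a differential polynomial is the least valuation of a coefficient, and $P_{\times a}:=P(aY)$. A differential rational function has \emph{size} at most $s$ if it is a quotient of differential polynomials of super-weight at most $s$.

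Fix natural numbers $d>e$ and $1\le r\le w$. An \emph{input} is a pair $(P,Q)$ of nonzero homogeneous differential polynomials of degrees $d$, $e$, of order at most $r$ and weight at most $w$. We write $M_d$, $M_e$ for the numbers of their possible coefficients. Both are at most the number of partitions of integers $\le w$, which is $\ex^{O(\sqrt w)}$.
\end{nota}

\noindent
The \emph{equalizer} of an input over $\T$ is the unique value $va$ with $vP_{\times a}=vQ_{\times a}$ \cite[Theorem~6.0.1]{ADH}. By \cite[Theorem~0.1]{ZH}, $a^{d-e}$ can be taken from a list of at most $2^{4w^2+2w}$ differential rational functions of the coefficients, with degrees and weights at most $(w+2)(2w+1)!$. We know of no better bounds in the literature.

\begin{thm}\label{A}
There is one differential rational function $H$ over $\Q$, defined and nonzero at every input over $\T$, such that for all $a\in\T^\times$,
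\[
vP_{\times a}=vQ_{\times a}\iff v\big(a^{2(d-e)}\big)=vH(P,Q).
\]
For the exponent $d-e$, a list of $M_d+M_e-1$ functions suffices. All these functions have size at most
\[
\min\big\{264\,w(w+1)\,36^w,\ (w+1)^{O(r^2)}\big\}.
\]
\end{thm}

\noindent
The size bound improves on that of \cite{ZH} for $w\ge10$. Over arbitrary valued differential fields with small derivation, we show that the shortest list has length between $M_d+M_e-1$ and $(3w+1)(M_d+M_e)+1$. The lower bound concerns this whole class of fields, not $\T$ alone. We have not been able to decide whether the size can be polynomial in $w$ uniformly in $r$.

For $\phi\ne0$, the \emph{compositional conjugate} $P^\phi$ is $P$ rewritten in terms of the derivation $\phi^{-1}\partial$. Put $\ell_0=x$, $\ell_{n+1}=\log\ell_n$ and $\upg_n=1/(\ell_0\cdots\ell_n)$. Conjugating by $\upg_n$ amounts to $n+1$ upward shifts $x\mapsto\ex^x$. An element $\phi\in\T^\times$ is \emph{active} if $v\phi\le v\upg_n$ for some $n$. Call an active $\phi_0$ \emph{stable} for $(P,Q)$ if the equalizer of $P^\phi$, $Q^\phi$ is the same for all active $\phi$ with $v\phi\ge v\phi_0$. Stable elements exist by \cite[Theorem~13.0.3]{ADH}. In \cite[Theorem~0.2]{ZH}, a sufficient threshold for stability is defined by an existential and by a universal formula in the language of valued differential rings.

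\begin{thm}\label{B}
Let $(P,Q)$ range over the inputs over $\T$.
\begin{enumerate}
\item[(i)] There is a map $(P,Q)\mapsto\gamma(P,Q)$, whose values are valuations of active elements, such that the relation $vg=\gamma(P,Q)$ is quantifier-free definable and every active $\phi$ with $v\phi\ge\gamma(P,Q)$ is stable.
\item[(ii)] There is a $\gamma_*(P,Q)\in v(\T^\times)\cup\{-\infty\}$ such that an active $\phi$ is stable if and only if $v\phi\ge\gamma_*(P,Q)$. The relation $vg=\gamma_*(P,Q)$ is definable with one quantifier, of either kind. For $(d,e)=(1,0)$ it is not quantifier-free definable.
\end{enumerate}
\end{thm}

\noindent
Section~\ref{s:prelim} collects conventions. Section~\ref{s:eq} proves the general form of Theorem~\ref{A}. From \cite{ZH} we take the formulation as a fixed point problem, and the idea of letting high-degree terms steer the computation. Section~\ref{s:clean} finds the least semi-clean conjugator of a differential polynomial, and Section~\ref{s:ev} deduces the general form of Theorem~\ref{B}. In Appendix~\ref{s:app} we determine how many upward shifts are needed for logarithm-free coefficients, in terms of the order.

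\section{Preliminaries}\label{s:prelim}

\subsection{Conventions and notations}
We use the terminology of \cite{ADH}. Throughout, $K$ is a valued differential field of equicharacteristic zero with value group $\Gamma$. We write $a\preccurlyeq b$, $a\prec b$, $a\asymp b$ for $va\ge vb$, $va>vb$, $va=vb$. We write $a\sim b$ for $a-b\prec b$, and $a^\dagger=a'/a$. The derivation is \emph{small} if $a\prec1$ implies $a'\prec1$.

For $\gamma\ne0$, let $o(\gamma)$ be the largest convex subgroup of $\Gamma$ not containing $\gamma$, and let $o(0)=\{0\}$. In formulas, $o(\gamma)$ also denotes an element of this group. For a convex subgroup $\Delta$, let $\OO_\Delta$ be the ring of all $a$ with $va\ge\delta$ for some $\delta\in\Delta$.

For a differential polynomial $R$, put $R_{+y}=R(Z+y)$. We denote its super-weight by $\swt R$, and its components of weight $m$ and of super-weight $m$ by $R_{[m]}$ and $R_{[m]'}$. Note that $R\mapsto R_{+y}$ preserves the component of highest super-weight.

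\begin{lemma}\label{small}
Suppose the derivation is small. Then $a^\dagger\in\OO_{o(va)}$ for $a\ne0$, and each $\OO_\Delta$ is closed under $\partial$. If $y\in\OO_\Delta$ and $R\ne0$, then $vR_{+y}-vR\in\Delta$. In particular,
\[
vR_{+qa^\dagger}=vR+o(va)\qquad(q\in\Q).
\]
\end{lemma}
\begin{proof}
By \cite[Lemmas~4.4.2 and~6.4.1]{ADH}, $a\preccurlyeq1$ implies $a'\preccurlyeq1$, and $\min(va^\dagger,0)=o(va)$ if $va\ne0$. This gives the first two claims. Hence $R\mapsto R_{+y}$ is an automorphism of $\OO_\Delta\{Z\}$, so it preserves valuations modulo $\Delta$.
\end{proof}

\subsection{Auxiliary indeterminates}
We often adjoin differential indeterminates $c=(c_1,c_2,\dots)$ to $K$, and give $K\langle c\rangle$ the gaussian valuation. This does not change $\Gamma$. It preserves smallness, because $\partial$ then preserves both conditions $A\preccurlyeq1$ and $A\prec1$ on $K\{c\}$. We write
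\[
\gen(a_1,\dots,a_k)=c_1a_1+\dots+c_ka_k,
\]
where the $c_i$ are new at each use. This element has valuation $\min va_i$. For a polynomial $R$, $\gen(R)$ means $\gen$ of its coefficients.

For functions in $\Q\langle X,c\rangle$, super-weight, size and order refer to the indeterminates $X$ only. Put $\swt(A/B)=\swt A-\swt B$; then $\swt g'\le\swt g+1$. Differentiating repeatedly gives:

\begin{lemma}\label{poles}
Let $y$ be a $\Q$-linear combination of $A_1^\dagger,\dots,A_k^\dagger$, with $A_j\in\Q\{X,c\}$, and let $\Pi=A_1\cdots A_k$. Then $\Pi^{\|\bi\|'}y^{\bi}\in\Q\{X,c\}$ and $\swt y^{\bi}\le\|\bi\|'$.
\end{lemma}

\subsection{Definability}
Our language is $\{0,1,+,-,\cdot,\partial,\preccurlyeq\}$. Formulas have no parameters and do not depend on $K$. Polynomials are identified with their coefficient tuples, and relations involving $\Gamma$ with their preimages under $v$.

\section{Equalizers}\label{s:eq}
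\noindent
\emph{In this section all fields, including extensions of $K$, have small derivation.} Let $(B,t)$ be either of the pairs
\[
\big(44(w+1)36^w,\ 3w\big),\qquad\big((w+1)^{Cr^2},\ 2r^2+2r\big),
\]
where $C$ is a suitable absolute constant.

\begin{thm}[Equalizer Theorem, closed form]\label{main}
There are finite families $(F_i)$, $(G_j)$ of differential polynomials over $\Q$, of super-weight at most $B$ and order at most $t$, with the following property. For every input over any $K$, both minima in
\[
\eps(P,Q):=\min_i vF_i(P,Q)-\min_j vG_j(P,Q)
\]
are finite, and for all $a\ne0$ in any extension of $K$,
\[
P_{\times a}\asymp Q_{\times a}\iff(d-e)va=\eps(P,Q).
\]
\end{thm}

\noindent
A list $H_1,\dots,H_N$ of differential rational functions over $\Q$ \emph{covers} an input if some $H_i(P,Q)$ is defined and has valuation $\eps(P,Q)$. The next result contains Theorem~\ref{A} and improves \cite[Theorem~2.1]{ZH}.

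\begin{cor}\label{lists}\mbox{}
\begin{enumerate}
\item For inputs over fields with formally real residue field, $H=\sum F_i^2/\sum G_j^2$ satisfies $vH(P,Q)=2\eps(P,Q)$. These inputs are covered by $M_d+M_e-1$ functions of size at most $6wB$.
\item All inputs are covered by $(t+1)(M_d+M_e)+1$ functions of size at most $B$.
\item No list of fewer than $M_d+M_e-1$ functions covers all inputs.
\end{enumerate}
\end{cor}

\subsection*{Removing leading terms}
Put $p=1/(d-e)$. For nonzero $R,S\in K\{Z\}$ define
\[
f\colon\Gamma\to\Gamma,\qquad f(vg)=vS_{+pg^\dagger}-vR_{+pg^\dagger}.
\]
By Lemma~\ref{small}, $f$ is well defined and $f(\alpha)-f(\beta)=o(\alpha-\beta)$. So $f$ has at most one fixed point $\eps=\eps(R,S)$, even in extensions. If $\eps$ exists, then
\begin{equation}\label{defect}
f(\gamma)-\gamma=(\eps-\gamma)+o(\eps-\gamma)\qquad(\gamma\in\Gamma).
\end{equation}

Let $V$ be the space of polynomials in $Z,\dots,Z^{(r-1)}$ of super-weight at most $w$. The Riccati transform \cite[Section~5.8]{ADH} is given by $\Ri(P)(Y^\dagger)=Y^{-d}P(Y)$ for $P$ homogeneous of degree $d$. It is linear and injective on such $P$ and defined over $\Q$, so it preserves $v$. It sends inputs into $V^2$, and $\Ri(P_{\times a})=a^d\Ri(P)_{+a^\dagger}$. Thus $P_{\times a}\asymp Q_{\times a}$ if and only if $v(a^{d-e})$ is the fixed point for $(\Ri P,\Ri Q)$.

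\begin{lemma}\label{reduce}
Let $m=\swt R$ and $n=\swt S$. Take $g$ with $vg=vS_{[n]'}-vR_{[m]'}$, and put
\[
y=pg^\dagger,\qquad\rho=vR_{[m]'}-vR_{+y}\ge0,\qquad\sigma=vS_{[n]'}-vS_{+y}\ge0.
\]
If $\rho=\sigma$, then $vg$ is the fixed point for $(R,S)$. If $\rho>\sigma$, then
\[
R^*:=R-R_{[m]'}(Z-y)
\]
is nonzero, $\swt R^*<m$, and a fixed point for $(R^*,S)$ is one for $(R,S)$. If $\rho<\sigma$, the same holds with $S$ reduced instead of $R$.
\end{lemma}
\begin{proof}
We have $f(vg)-vg=\rho-\sigma$, which gives the first claim. Suppose $\rho>\sigma$. Then $R^*_{+y}=R_{+y}-R_{[m]'}\asymp R_{+y}$. So $R^*\ne0$, and the maps $f$ for $(R^*,S)$ and $(R,S)$ agree at $vg$. Clearly $\swt R^*<m$.

Let $vh$ be a fixed point for $(R^*,S)$, and let $z=ph^\dagger$. By \eqref{defect} and $0<\rho-\sigma\le\rho$, we have $o(vh-vg)\subseteq o(\rho)$. Since $z-y=p(h/g)^\dagger$, Lemma~\ref{small} gives
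\[
vR^*_{+z}=vR_{+y}+o(\rho),\qquad v(R-R^*)_{+z}=vR_{[m]'}+o(\rho)=vR_{+y}+\rho+o(\rho).
\]
Hence $R_{+z}\sim R^*_{+z}$, and $vh$ is a fixed point for $(R,S)$. The last case is symmetric.
\end{proof}

\noindent
By induction on $m+n$, the fixed point always exists. For example, take $P=Y'-sY$ and $Q=b$. Then $R=Z-s$, $g=b$ and $R^*=b^\dagger-s$. So the equalizer is $vb$ or $v\big(b/(b^\dagger-s)\big)$, as in the example in \cite[Section~2]{ZH}.

Let $X$ be a tuple of differential indeterminates standing for the coefficients of a pair in $V^2$. A pair $(R,S)\in V^2$ is \emph{generic} if its coefficients are differentially algebraically independent over $\Q$. Evaluation at such a pair embeds $\Q\langle X,c\rangle$ into $K\langle c\rangle$. A finite list of nonzero elements of $\Q\langle X,c\rangle$ is \emph{complete} if, at every generic pair over any $K$, some member has valuation $\eps(R,S)$. We construct two complete lists, and then show how to merge a complete list into one formula.

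\begin{prop}\label{list1}
There is a complete list of functions of order at most $2w$ whose sizes have sum at most $\frac{12}{5}36^w$.
\end{prop}
\begin{proof}
Consider a word of length $k\le2w$ in two letters, neither used more than $w$ times. Start from the pair $(R_0,S_0)$ with coefficients $X$, and $m_0=n_0=w$. Given $(R_j,S_j)$, put
\[
a_j=\gen\big((R_j)_{[m_j]'}\big),\qquad b_j=\gen\big((S_j)_{[n_j]'}\big),\qquad g_j=b_j/a_j.
\]
According to the next letter, reduce $R_j$ or $S_j$ as in Lemma~\ref{reduce}, using $y_j=pg_j^\dagger$, and lower $m_j$ or $n_j$ by one. The coefficient of $Z^{m_j}$ in $R_j$ is an indeterminate plus a function of other indeterminates, so $a_j\ne0$. Likewise $b_j\ne0$. Attach $g_k$ to the word. By Lemma~\ref{reduce}, the resulting list is complete.

Define recursively
\[
A_j=a_j\prod_{i<j}\pi_i^{m_i-m_j},\qquad B_j=b_j\prod_{i<j}\pi_i^{n_i-n_j},\qquad\pi_j=A_jB_j.
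\]
We claim that the coefficient of $Z^{\bi}$ in $R_j$
\begin{enumerate}
\item[(a)] becomes a polynomial when multiplied by $\prod_{i<j}\pi_i^{m_i-\|\bi\|'}$;
\item[(b)] has $\swt\le1+w-\|\bi\|'$ and order at most $j+m_j-\|\bi\|'$;
\end{enumerate}
and likewise for $S_j$. Assume this up to $j$. Then $A_j$, $B_j$ are polynomials of order at most $j$, and $y_j$ is a $\Q$-linear combination of the $A_i^\dagger$, $B_i^\dagger$ with $i\le j$. Reducing $R_j$ changes the coefficient of $Z^{\bi}$ by an integer combination of terms $(R_j)_{\bm k}\,y_j^{\bm k-\bi}$ with $\|\bm k\|'=m_j$. Lemma~\ref{poles}, with $\Pi=\pi_0\cdots\pi_j$, now gives the claim for $j+1$.

Let $s_j=\swt\pi_j$. Since $(m_i-m_j)+(n_i-n_j)=j-i$, both $s_j$ and the size of $g_j$ are at most
\[
2+j+\sum_{i<j}(j-i)s_i.
\]
By induction this is at most $(3^{j+1}+1)/2\le2\cdot3^j$. Finally, $\sum_{k\le2w}2^k\cdot2\cdot3^k\le\frac{12}{5}36^w$.
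\end{proof}

\subsection*{Bounded order}
When $r$ is small, most steps of the computation can be skipped. The reason is that many functions of $r$ variables satisfy an algebraic relation of low degree. The count we use for this goes back to Perron \cite{Pe}.

\begin{prop}\label{list2}
There is a complete list of $(w+1)^{O(r^2)}$ functions, each of size $(w+1)^{O(r)}$ and order at most $2r^2+r$.
\end{prop}
\begin{proof}
Fix auxiliary indeterminates $c_{\bi}$, $\tilde c_{\bi}$, and for $m,n\le w$ put
\[
U_{m,n}(y)=\sum_{\|\bi\|'=n}\tilde c_{\bi}(S_{+y})_{\bi}\Big/\sum_{\|\bi\|'=m}c_{\bi}(R_{+y})_{\bi}.
\]
This is a rational function of $y,\dots,y^{(r-1)}$.

\emph{Relations.} Let $L=4wr$. Given $2r+1$ of these functions, let $W_1,\dots,W_{2r}$ be the quotients of the others by the first. Clearing denominators turns the $(L+1)^{2r}$ monomials $W^\nu$ with $0\le\nu_i\le L$ into polynomials of degree at most $L^2$ in $r$ variables. Their coefficients have order $0$ and degree at most $4rL$ in $X$. As $(L^2+1)^r<(L+1)^{2r}$, Cramer's rule gives a nontrivial relation
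\begin{equation}\label{perron}
\sum_\nu C_\nu W^\nu=0,\qquad C_\nu\in\Q[X,c,\tilde c],\qquad\swt C_\nu\le D:=4rL(L+1)^{2r}.
\end{equation}
Fix one relation for each choice of functions. Let $\mathcal T$ be the set of quotients of two nonzero coefficients of one relation. Both $D$ and $|\mathcal T|$ are $(w+1)^{O(r)}$.

\emph{The list.} Start from $U_{w,w}$, which does not depend on $y$. Apply at most $2r+1$ operations of the form
\[
g\mapsto U_{m,n}\big(pg^\dagger-q\theta^\dagger\big),\qquad\theta\in\mathcal T,\quad q\in\{0\}\cup\{p/k:k\in\Z,\ 1\le|k|\le2rL\},
\]
and discard results that are zero or undefined. There are $(w+1)^{O(r)}$ operations. Each raises the order by at most $r$ and, by Lemma~\ref{poles}, turns size $s$ into size at most $w(2s+2D+1)+1$. This gives the stated bounds.

\emph{Completeness.} Fix a generic pair over $K$. Take $h\in K$ with $vh=\eps$, and let $z=ph^\dagger$. For a convex subgroup $\Delta$, let $m$ be maximal with $v(R_{+z})_{[m]'}-vR_{+z}\in\Delta$. Define $n$ likewise from $S$, and put $U_\Delta=U_{m,n}$. Then $vU_\Delta(z)-\eps\in\Delta$. Moreover,
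\begin{equation}\label{ball}
y-z\in\OO_\Delta\implies U_\Delta(y)\sim U_\Delta(z).
\end{equation}
Indeed, $(R_{+y})_{[m]'}-(R_{+z})_{[m]'}$ has coefficients that are $\OO_\Delta$-combinations of coefficients of $R_{+z}$ of super-weight $>m$. These have valuation $>vR_{+z}+\Delta$. The same applies to $S$.

Put $\Delta_0=\Gamma$, $\beta_j=vU_{\Delta_j}(z)-\eps$ and $\Delta_{j+1}=o(\beta_j)$. Then $\beta_{j+1}=o(\beta_j)$. Only finitely many values $\beta_j$ are possible, so there is a least $l$ with $\beta_l=0$, and $\beta_j=0$ for $j\ge l$.

Call $J\subseteq\{0,\dots,l-1\}$ \emph{dependent} if $v\theta=\sum_{i\in J}k_i\beta_i$ for some $\theta\in\mathcal T$ and some integers $k_i$, not all zero, with $|k_i|\le2rL$. Every $J$ with $2r+1$ elements is dependent. To see this, evaluate \eqref{perron} for the $U_{\Delta_i}$, $i\in J$, at $y=z$. Two nonzero terms have the same valuation, and $\eps$ cancels in each $vW_i(z)$.

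Build an independent set $\mathcal B$ by running through $l-1,l-2,\dots,0$ and adding each index that preserves independence. Then $|\mathcal B|\le2r$.

Suppose we have reached $g$ with $vg=\eps+\beta_j$, where $j<l$. Let $b$ be the least element $\ge j$ of $\mathcal B\cup\{l\}$. If $b=j$, put $y=pg^\dagger$; then $y-z\in\OO_{\Delta_{b+1}}$ by Lemma~\ref{small}. If $b>j$, the construction of $\mathcal B$ gives $\theta\in\mathcal T$ with
\[
v\theta=k_j\beta_j+\sum_{i\in\mathcal B,\ i\ge b}k_i\beta_i,\qquad k_j\ne0.
\]
Put $y=pg^\dagger-(p/k_j)\theta^\dagger$. Then $y-z=(p/k_j)u^\dagger$ for $u=(g/h)^{k_j}/\theta$, and $o(vu)\subseteq o(\beta_b)$. So again $y-z\in\OO_{\Delta_{b+1}}$. In both cases \eqref{ball} shows that $U_{\Delta_{b+1}}(y)$ has valuation $\eps+\beta_{b+1}$.

We start with $j=0$, and each operation except possibly the last passes an element of $\mathcal B$. So we reach valuation $\eps$ after at most $2r+1$ operations.
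\end{proof}

\subsection*{Removing the case distinctions}

\begin{prop}\label{glue}
Let $g_1,\dots,g_k$ be a complete list, of order at most $t_0$ and sizes at most $s_1,\dots,s_k$, with $s_i\ge1$. Then there are $F,G\in\Q\{X,c\}$, of order at most $t_0+r$ and super-weight at most $3(6w+5)\sum s_i$, such that for all nonzero $R,S\in V$,
\[
F(R,S)\ne0,\qquad G(R,S)\ne0,\qquad\eps(R,S)=vF(R,S)-vG(R,S).
\]
\end{prop}
\begin{proof}
We first treat generic pairs. For $g=g_i$ and $y=pg^\dagger$ put
\[
\hat g=\gen(S_{+y})/\gen(R_{+y}),\qquad\tilde g=g/\gen\big(1,(g/\hat g)^2\big).
\]
Then $v\hat g=f(vg)$, so
\[
v\tilde g=vg+2\max\{0,f(vg)-vg\}.
\]
By \eqref{defect}, this equals $vg$ if $vg\ge\eps$, and exceeds $\eps$ if $vg<\eps$. Hence $\gen(\tilde g_1,\dots,\tilde g_k)$ has valuation $\eps$ at every generic pair.

By Lemma~\ref{poles}, $\hat g$ has size at most $w(2s_i+1)+1$, so $\tilde g$ has size at most $(6w+5)s_i$. Thus $\gen(\tilde g_1,\dots,\tilde g_k)=F_0/G_0$, where $F_0$, $G_0$ have order at most $t_0+r$ and super-weight at most $s:=(6w+5)\sum s_i$.

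Now let $R,S\in V$ be any nonzero polynomials. We perturb them to a generic pair with the same fixed point. Put
\[
a=\gen(R),\qquad b=\gen(S),\qquad\Theta=\gen(a^2,b^2),\qquad\eta=ab/\Theta.
\]
By \eqref{defect}, $v\eta=|f(0)|=|\eps|+o(\eps)$. Let $E_1,E_2\in V$ have new auxiliary indeterminates as their coefficients. Then
\[
\tilde R=R+\eta aE_1,\qquad\tilde S=S+\eta bE_2
\]
is a generic pair. Take $h\in K$ with $vh=\eps$, and let $z=ph^\dagger$. Lemma~\ref{small} gives
\[
v(\eta aE_1)_{+z}=vR+|\eps|+o(\eps),\qquad vR_{+z}=vR+o(\eps).
\]
The first value is at least the second, and no cancellation is possible because the coefficients of $E_1$ are new. So $v\tilde R_{+z}=vR_{+z}$, and likewise for $S$. Therefore $\eps(\tilde R,\tilde S)=\eps$.

The $j$th derivative of a coefficient of $\tilde R$ or $\tilde S$ is a polynomial of super-weight at most $3(j+1)$, divided by $\Theta^{j+1}$. So $F=\Theta^sF_0(\tilde R,\tilde S)$ and $G=\Theta^sG_0(\tilde R,\tilde S)$ are as required; here the auxiliary indeterminates of $F_0$, $G_0$ are taken to be new.
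\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{glue} to the list from Proposition~\ref{list1} or~\ref{list2}, and substitute $R=\Ri P$, $S=\Ri Q$. Let $F_i$, $G_j$ be the coefficients of $F$, $G$ as polynomials in the auxiliary indeterminates and their derivatives. For the first list, note that $\frac{36}{5}(6w+5)\le44(w+1)$.
\end{proof}

\subsection*{The number of functions}

\begin{proof}[Proof of Corollary~\ref{lists}]
(1) Sums of squares do not cancel in a formally real residue field, so $vH=2\eps$. Put $z=\frac p2H^\dagger$, $R=\Ri P$ and $S=\Ri Q$. By Lemma~\ref{small}, $\eps=vS_{+z}-vR_{+z}$.

The span of the Riccati transforms of the $M_d$ possible monomials of $P$ is closed under $R\mapsto R_{+z}$, because $\Ri(P_{\times a})=a^dR_{+a^\dagger}$. Let $x_0,\dots,x_{M_d-1}$ be the coordinates of $R_{+z}$ in this basis. Then $\sum_kx_ki^k\asymp R_{+z}$ for all but at most $M_d-1$ positive integers $i$. The same holds for the coordinates $y_k$ of $S_{+z}$, with at most $M_e-1$ exceptions. So the functions
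\[
H_i=\sum_ky_ki^k\Big/\sum_kx_ki^k\qquad(1\le i\le M_d+M_e-1)
\]
cover the input. By Lemma~\ref{poles} they have size at most $w(4B+1)+1\le6wB$.

(2) We argue as in Noether normalization. The products $F_iG_j$ involve at most $N-1:=(t+1)(M_d+M_e)$ ordinary variables. Let $\mathcal X$ be the closure of the image of the rational map $(F_iG_j)_{i,j}$ to projective space. It is defined over $\Q$ and has dimension less than $N$.

Finitely many given points are avoided by some hyperplane $\sum u_iu'_jy_{ij}=0$ with $u$, $u'$ integer vectors. Lowering the dimension one step at a time, we find $N$ such hyperplanes with no common point on $\mathcal X$. For any input, scale the vector $(F_iG_j)$ to have valuation $0$. Its residue lies on $\mathcal X$, and so avoids one of the hyperplanes. For the corresponding $u$, $u'$ we get $v\sum u_iF_i=\min vF_i$ and $v\sum u'_jG_j=\min vG_j$. The $N$ quotients $\sum u_iF_i/\sum u'_jG_j$ therefore cover all inputs.

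(3) Let $N\le M_d+M_e-2$. We construct an input with constant coefficients that is not covered by $H_1,\dots,H_N$. Set all derivatives to zero, and discard each $H_i$ whose numerator or denominator vanishes. For the others, let $\varphi_i$ be the quotient of the lexicographically lowest bihomogeneous components of numerator and denominator. Let $I$ be the set of $i$ for which $\varphi_i$ has bidegree $(-1,1)$.

For $i\in I$, $\varphi_i$ is a rational section of $\mathcal L=\OO(-1,1)$ on $\mathbb P=\mathbb P_\C^{M_d-1}\times\mathbb P_\C^{M_e-1}$. Let $\pi\colon\mathcal Y\to\mathbb P$ be the closure of the graph of $(\varphi_i)_{i\in I}$ in the fiber product of projective completions of $\mathcal L$. On $\mathcal Y$, the zeros and poles of $\varphi_i$ form disjoint Cartier divisors, whose difference has class $\pi^*c_1(\mathcal L)$. Now
\[
c_1(\mathcal L)^{|I|}=(y-x)^{|I|}\ne0\quad\text{in }\Z[x,y]/(x^{M_d},y^{M_e}).
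\]
By the projection formula \cite[Chapter~2]{Fu}, some point $\mathfrak p\in\mathcal Y$ is a zero or a pole of every $\varphi_i$, $i\in I$.

Choose a valuation of $\C(\mathcal Y)$ centered at $\mathfrak p$, with value group $\Gamma_0$. Choose homogeneous coordinates $\xi$, $\eta$ of the two factors of $\mathbb P$ that do not vanish at $\pi(\mathfrak p)$. Extend the valuation to $\bm k=\C(\mathcal Y)(\xi,\eta)$ so that $v\eta>\Gamma_0$ and $v\xi>\Z v\eta+\Gamma_0$. Let $K=\bm k(T)$, with the gaussian valuation and the derivation $d/dT$. Let $P$, $Q$ have the homogeneous coordinates as coefficients.

Then $\eps(P,Q)=v(\eta/\xi)$. The discarded $H_i$ are zero or undefined at $(P,Q)$, and the others have valuation $v\varphi_i$. For $i\notin I$, this differs from $v(\eta/\xi)$ even modulo $\Gamma_0$. For $i\in I$, it differs from $v(\eta/\xi)$ by the choice of $\mathfrak p$.
\end{proof}

\section{Least Semi-clean Conjugators}\label{s:clean}
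\noindent
\emph{In this section and the next, $K$ is an $\upomega$-free $H$-asymptotic field.} Recall from \cite{ADH} that $\psi(va)=va^\dagger$ for $va\ne0$, and $\psi(0)=\infty$. The map $\psi$ is a valuation on $\Gamma$ and is non-increasing on $\Gamma^{>0}$. The set $\Psi=\psi(\Gamma\setminus\{0\})$ has no maximum, and $\Psi<\alpha+\psi(\alpha)$ for $\alpha>0$. An element $\phi$ is \emph{active} if $v\phi$ is at most some element of $\Psi$. In that case $K^\phi=(K,\phi^{-1}\partial)$ has small derivation.

For nonzero $A\in K\{Y\}$ and $\phi\in K^\times$, write $A^\phi=D_\phi+R_\phi$, where the \emph{dominant part} $D_\phi$ consists of the terms with coefficient $\asymp A^\phi$. Following \cite{ZH}, an active $\phi$ is a \emph{semi-clean conjugator} for $A$ if $D_\phi\in K[Y](Y')^k$ for some $k$, and either $R_\phi=0$ or
\[
\kappa_\phi:=\psi(vR_\phi-vA^\phi)\le v\phi.
\]
Every nonzero $A$ has a semi-clean conjugator \cite[Lemma~13.6.11]{ADH}. In \cite[Theorem~3.1]{ZH}, one is defined through a chain of up to $7W+3$ values, where $W$ bounds the weight of $A$. We show that a single quantifier-free condition picks out the least one.

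Call $A$ \emph{trivial} if it lies in some $K[Y](Y')^k$ and its nonzero coefficients all have the same valuation. Then $A^\phi=\phi^kA$, and every active $\phi$ is a semi-clean conjugator.

\begin{thm}\label{clean}
For nontrivial $A\ne0$ there is a $\kappa(A)\in\Psi$ such that the semi-clean conjugators for $A$ are exactly the active $\phi$ with $v\phi\ge\kappa(A)$. For these $\phi$, the weight $k$ of $D_\phi$ and the value $vA^\phi-kv\phi$ do not depend on $\phi$. For any $\phi\in K^\times$,
\[
v\phi=\kappa(A)\iff D_\phi\in\textstyle\bigcup_kK[Y](Y')^k,\quad R_\phi\ne0,\quad\text{and}\quad\kappa_\phi=v\phi.
\]
\end{thm}

\noindent
The proof uses an exact form of the estimates in \cite[Section~11.1]{ADH}.

\begin{lemma}\label{polygon}
Let $\phi_1\preccurlyeq\phi$ be active, $\theta=\phi/\phi_1$, and $A\ne0$. Then $\psi(v\theta)>v\phi$ and, as polynomials in $Y,Y',\dots$,
\[
A^\phi\sim\sum_k\theta^k(A^{\phi_1})_{[k]}.
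\]
In particular, $vA^\phi=\min_k\big\{v(A^{\phi_1})_{[k]}+kv\theta\big\}$.
\end{lemma}
\begin{proof}
We first show that $u:=\theta^\dagger/\phi\prec1$. If $\alpha=v\phi_1-v\phi>0$, then $\alpha+\psi(\alpha)>v\phi_1$, so $\psi(\alpha)>v\phi$. If $\theta\asymp1$, take an active $\phi_2\prec\phi$. Then $\theta'\preccurlyeq\phi_2$, since $K^{\phi_2}$ has small derivation.

With $\delta=\phi^{-1}\partial$, induction gives
\[
(\phi_1^{-1}\partial)^n=\theta^n\big(\delta+(n-1)u\big)\cdots(\delta+u)\,\delta.
\]
So $A^\phi$ arises from $\sum_k\theta^k(A^{\phi_1})_{[k]}$ by adding to each $Y^{(n)}$ a linear form $\prec1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{clean}]
Since $A$ is nontrivial, $R_\phi\ne0$ for every semi-clean conjugator $\phi$. Let $\phi_1$ be one, and put $\kappa=\kappa_{\phi_1}$. Write $A=D+E$ with $D^{\phi_1}=D_{\phi_1}$ and $E^{\phi_1}=R_{\phi_1}$. Then $D^\phi=\phi^kD$ for all $\phi$.

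Let $\phi$ be active with $v\phi\ge\kappa$. By Lemma~\ref{polygon}, $v(\phi/\phi_1)$ lies in the convex subgroup $\Delta=\{\alpha:\psi(\alpha)>\kappa\}$, and
\[
vE^\phi-vD^\phi\equiv vE^{\phi_1}-vD^{\phi_1}\pmod\Delta.
\]
So the left side is positive and has $\psi$-value $\kappa$. Hence $D_\phi$ has the same monomials as $D$, $vA^\phi=vD+kv\phi$, and $vR_\phi\ge vE^\phi$. Thus $\phi$ is a semi-clean conjugator and $\kappa_\phi\le\kappa$.

If in addition $\phi\succcurlyeq\phi_1$, then by Lemma~\ref{polygon} the dominant monomials of $E^\phi$ occur in $E^{\phi_1}$, hence not in $D$. So $vR_\phi=vE^\phi$ and $\kappa_\phi=\kappa$.

Now let $\phi\succcurlyeq\phi_1$ be any two semi-clean conjugators. Applying the above with their roles exchanged gives $\kappa_{\phi_1}\le\kappa_\phi\le v\phi$. Applying it as stated then gives $\kappa_\phi=\kappa_{\phi_1}$. This common value is $\kappa(A)$, and the first two claims follow. For the last claim, note that $\kappa_\phi=v\phi$ forces $\phi$ to be active.
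\end{proof}

\noindent
For trivial $A$, let $\kappa(A)$ be the unique $\gamma\ne0$ with $\psi(\gamma)=\gamma$. It exists because $K$ has asymptotic integration, and it is defined by ``$\phi\not\asymp1$ and $\phi'\asymp\phi^2$''. In the nontrivial case, let $a$, $b$ be dominant coefficients of $D_\phi$, $R_\phi$. Then $\kappa_\phi=v\phi$ says that $ab'-a'b\asymp\phi ab$. So for $A$ of bounded degree and weight, \emph{the relation $v\phi=\kappa(A)$ is quantifier-free definable}.

\section{Eventual Equalizers}\label{s:ev}
\noindent
For an input $(P,Q)$ and active $\phi$, let $\eps(\phi)=\eps(P^\phi,Q^\phi)$, computed in $K^\phi$. Call an active $\phi_0$ \emph{stable} if $\eps(\phi)=\eps(\phi_0)$ for all active $\phi\preccurlyeq\phi_0$. Stable elements exist by the Eventual Equalizer Theorem \cite[Corollary~13.6.9]{ADH}, applied to the algebraic closure of $K$, which is again $\upomega$-free. The following result contains Theorem~\ref{B}. Part (1) reduces the tuple $(\gamma_1,\dots,\gamma_n)$ of \cite[Theorem~4.1]{ZH} to a single entry.

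\begin{thm}\label{eventual}\mbox{}
\begin{enumerate}
\item There is a quantifier-free definable map $(P,Q)\mapsto\gamma(P,Q)\in\Psi$ such that every active $\phi$ with $v\phi\ge\gamma(P,Q)$ is stable.
\item Suppose $\Gamma$ is divisible. Then $\eps(\phi)$ is a piecewise affine function of $v\phi$, with finitely many pieces. There is a $\gamma_*(P,Q)\in\Gamma\cup\{-\infty\}$ such that an active $\phi$ is stable if and only if $v\phi\ge\gamma_*(P,Q)$. The relation $vg=\gamma_*(P,Q)$ is definable with one existential quantifier, and also with one universal quantifier.
\item For $K=\T$ and $(d,e)=(1,0)$, this relation is not quantifier-free definable.
\end{enumerate}
\end{thm}

\begin{lemma}\label{AB}
There are nonzero $A_1,A_2\in K\{Y\}$, whose coefficients are fixed differential polynomials over $\Q$ in those of $P$ and $Q$, such that
\[
\eps(\phi)=vA_1^\phi-vA_2^\phi\qquad\text{for all active $\phi$.}
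\]
\end{lemma}
\begin{proof}
Evaluate the $F_i$, $G_j$ of Theorem~\ref{main} at $(P^\phi,Q^\phi)$ in $K^\phi$, and multiply by a fixed large power of $\phi$. We obtain $\tilde F_i,\tilde G_j\in K\{Y\}$ with
\begin{equation}\label{phi}
\eps(\phi)=\min_iv\tilde F_i(\phi)-\min_jv\tilde G_j(\phi).
\end{equation}
This also holds for $\phi$ in an extension $K_1$ of $K$, provided that $K_1^\phi$ has small derivation.

Fix an active $\phi\in K$, and adjoin an auxiliary indeterminate $c$ to $K^\phi$. Compositional conjugation by the unit $c$ preserves smallness and the valuations of differential polynomials. Passing to an algebraic extension that contains an equalizer, where the derivation is still small \cite[Section~6.2]{ADH}, we get $\eps(\phi c)=\eps(\phi)$. Moreover,
\[
v\tilde F_i(\phi c)=v(\tilde F_i^\phi)_{\times\phi}=v\big(\tilde F_i(Y')^\phi\big),
\]
and likewise for $\tilde G_j$. By \eqref{phi} for $\phi c$, we may take $A_1=\sum_iY^i\tilde F_i(Y')$ and $A_2=\sum_jY^j\tilde G_j(Y')$.
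\end{proof}

\begin{proof}[Proof of Theorem~\ref{eventual}]
(1) Put $\gamma(P,Q)=\kappa(A_1A_2)$. This map is quantifier-free definable by Section~\ref{s:clean}. Let $v\phi_0=\gamma(P,Q)$, and let $\phi\preccurlyeq\phi_0$ be active.

The dominant part of $(A_1A_2)^\phi$ is isobaric, of a weight $k$ independent of $\phi$. So the dominant parts of $A_1^\phi$, $A_2^\phi$ are isobaric, of weights $k_1(\phi)$, $k_2(\phi)$ with sum $k$. Lemma~\ref{polygon} gives
\[
vA_i^{\phi_0}\le vA_i^\phi-k_i(\phi)\,v(\phi/\phi_0)\qquad(i=1,2).
\]
By Theorem~\ref{clean}, the sum of these inequalities is an equality. So each is an equality, and Lemma~\ref{polygon} then shows that $k_i(\phi)=k_i(\phi_0)=:k_i$. Therefore
\[
\eps(\phi)=\eps(\phi_0)+(k_1-k_2)\,v(\phi/\phi_0).
\]
Since stable elements exist and $\Psi$ has no maximum, $k_1=k_2$.

(2) Keep $\phi_0$, and put $\alpha_{ik}=v(A_i^{\phi_0})_{[k]}-kv\phi_0$. For $\gamma=v\phi\le v\phi_0$, Lemmas~\ref{polygon} and~\ref{AB} give
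\[
\eps(\phi)=\min_k(\alpha_{1k}+k\gamma)-\min_k(\alpha_{2k}+k\gamma).
\]
Together with (1), this shows that $\eps$ is piecewise affine. Let $\gamma_*$ be the left endpoint of the largest interval ending at $v\phi_0$ on which the right side is constant. The stable $\phi$ are then the active ones with $v\phi\ge\gamma_*$.

By quantifier elimination for divisible ordered abelian groups, $vg=\gamma_*$ is a boolean combination of linear inequalities in $vg$, $v\phi_0$ and the finite $\alpha_{ik}$. So it is expressed by a quantifier-free formula $\chi(P,Q,g,\phi_0)$. The required formulas are
\[
\exists\phi_0\,\big(v\phi_0=\gamma(P,Q)\wedge\chi\big)\qquad\text{and}\qquad\forall\phi_0\,\big(v\phi_0=\gamma(P,Q)\to\chi\big).
\]

(3) For $g\ne0$ take $P=Y'+(g^\dagger-g)Y$ and $Q=1$. Then $P^\phi_{\times1/g}=(\phi/g)Y'-Y$, which is $\asymp1$ exactly when $\phi\preccurlyeq g$. So $vg=\gamma_*(P,Q)$ if $g$ is active. If $g$ is not active, then $vg>\Psi$, so $vg\ne\gamma_*(P,Q)$. A quantifier-free definition of $\gamma_*$ would thus give one of the set of active elements of $\T$. There is none, by \cite[Proposition~16.5.1]{ADH}; see also \cite[Section~1.3]{ZH}.
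\end{proof}

\appendix
\section{A Sharp Bound in Terms of the Order}\label{s:app}
\noindent
Let $\T_{\exp}$ be the field of logarithm-free transseries. For inputs over $\T_{\exp}$, it is shown in \cite[Appendix~A]{ZH}, following \cite[Proposition~8.14]{vdH}, that $\upg_w$ is stable. Like those proofs, ours alternates upward shifts with equalizing. The new point is that each step lowers an order.

\begin{prop}\label{order}
For every input over $\T_{\exp}$, the element $\upg_r$ is stable. For each $r\ge1$ there is an input over $\R(x)$, for some $d$, $e$, $w$, for which $\upg_{r-1}$ is not stable.
\end{prop}

\noindent
For $q\in\R$, let $\sigma_q$ be the algebra automorphism of $\R[Y,Y',\dots]$ given by
\[
Y^{(n)}\mapsto(\partial+q)(\partial+q-1)\cdots(\partial+q-n+1)Y.
\]

\begin{lemma}\label{drop}
Let $L\ne0$ be isobaric of order at most $\rho$. Suppose that $\rho\ge2$, or that $\rho=1$ and $q\ne0$. Then the lowest-weight component $L_1$ of $\sigma_qL$ has order less than $\rho$.
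\end{lemma}
\begin{proof}
The polynomial $L$ is an eigenvector of the derivation $E\colon Y^{(n)}\mapsto nY^{(n)}$. So $\sigma_qL$ is an eigenvector of $E_q=\sigma_qE\sigma_q^{-1}$. Identify $Y^{(n)}$ with $T^n$. Checking on falling factorials shows that $E_q$ acts on linear forms by
\[
g(T)\mapsto(T+q)\big(g(T)-g(T-1)\big).
\]
On polynomials of order at most $\rho$, the component of $E_q$ that lowers the weight most is therefore $\pm qY\,\partial/\partial Y^{(\rho)}$ if $q\ne0$, and $\pm Y'\,\partial/\partial Y^{(\rho)}$ if $q=0$. By hypothesis this component strictly lowers the weight, so it annihilates $L_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{order}]
Write $\up$ for the upward shift, and let $\mathbb E=\T_{\exp}\up$. This differential field is closed under $\up$ and has divisible value group. Each of its infinitesimals is $\preccurlyeq\ex^{-sx}$ for some real $s>0$.

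Let $A\in\mathbb E\{Y\}$ be nonzero and homogeneous of degree $k$. Write $A\sim aD$ with $D\in\R\{Y\}$. Let $L(A)$ be the lowest-weight component of $D$, and $\mu(A)$ its weight. Since $Y^{(n)}\up=\ex^{-nx}\sigma_0Y^{(n)}$,
\begin{equation}\label{shift}
(A\up)_{\times\ex^{qx}}\sim(a\up)\,\ex^{(kq-\mu(A))x}\,\sigma_qL(A).
\end{equation}

Let $(P_1,Q_1)$ be $(P\up,Q\up)$, multiplicatively conjugated by an element of $\mathbb E$ so that $P_1\asymp Q_1$. Define
\[
q_j=\frac{\mu(P_j)-\mu(Q_j)}{d-e},\qquad P_{j+1}=(P_j\up)_{\times\ex^{q_jx}},\qquad Q_{j+1}=(Q_j\up)_{\times\ex^{q_jx}}.
\]
By \eqref{shift}, $P_j\asymp Q_j$ for all $j$. By Lemma~\ref{drop}, $L(P_r)$ and $L(Q_r)$ have order at most $1$. If $q_r=0$, they have equal weight and are fixed by $\sigma_0$. If $q_r\ne0$, then $L(P_{r+1})$ and $L(Q_{r+1})$ have weight $0$. In both cases, for $j\ge r+1$ we have $q_j=0$, and $\mu(P_j)=\mu(Q_j)$ is a constant $\mu$.

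Undoing the shifts, we obtain $b\in\T^\times$ and a value $\alpha$ with
\[
vP^\phi_{\times b}=vQ^\phi_{\times b}=\alpha+\mu v\phi\qquad\text{for }\phi=\upg_n,\ n\ge r.
\]
By Lemma~\ref{polygon}, both valuations are concave functions of $v\phi$. So this identity holds for all active $\phi\preccurlyeq\upg_r$, and $\upg_r$ is stable.

For the second claim, note that $\R(\ell_0,\dots,\ell_r)$ has transcendence degree $r$ over $\R(x)$. So $A(\ell_r)=0$ for some nonzero $A\in\R(x)\{Y\}$ of order at most $r$. Let $A_k\ne0$ be a homogeneous component of $A$. Apply \eqref{shift} to $A_k\up$ repeatedly, $r-1$ times with $q=0$ and then once with $q=1$. The result is $(A_k)_{\times\ell_r}\up^{r+1}$, and by Lemma~\ref{drop} its $\mu$ is $0$. This means that
\[
v(A_k)^{\upg_r}_{\times\ell_r}=vA_k(\ell_r).
\]
As $\sum_kA_k(\ell_r)=0$, two of these values coincide. So two components of $A$ have equalizer $v\ell_r$ after conjugation by $\upg_r$. By Theorem~\ref{main}, their equalizer after conjugation by $\upg_{r-1}$ lies in $\Q v\ell_0+\dots+\Q v\ell_{r-1}$, which does not contain $v\ell_r$.
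\end{proof}

\end{document}
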